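\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Cauchy-Stieltjes Kernel Families in Several Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies the families of laws on $\RR^d$ generated by the Cauchy-Stieltjes kernel $1/(1-\ip{\theta}{x})$ and by its positive powers. For every power and every $d\ge2$ we find all generating probability measures with a quadratic variance function. For the Cauchy-Stieltjes kernel these are, up to affine maps, the laws on the vertices of a simplex and four others: the uniform law on the circle, the uniform law on the sphere in $\RR^4$, and the projections of the latter to $\RR^3$ and $\RR^2$. Dimension four is also critical for the reproductive property. Large free convolution powers of a compactly supported law, defined through its one-dimensional projections, always exist for $d\le3$ and never exist for $d\ge5$. For $d=4$ their existence is decided by the sign of an explicit invariant, when it is non-zero.
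\end{abstract}

\maketitle

\section{Introduction and definitions}

A kernel family in the sense of Weso\l owski \cite{W} is obtained by multiplying a fixed measure $\nu(dx)$ by a kernel $k(x,\theta)$ and normalizing. The kernel $e^{\theta x}$ gives the natural exponential families. The kernel $1/(1-\theta x)$ gives the Cauchy-Stieltjes kernel (CSK) families of Bryc \cite{B}, which Bryc and Hassairi \cite{BH} extended to measures with support bounded on one side. Two results support the analogy between these theories. The quadratic variance functions give the Morris class \cite{M} in the first and the free Meixner laws \cite{BI,B} in the second. Division of the variance function by a constant, known as the reproductive property, corresponds to classical convolution powers in the first and to free convolution powers in the second. Later developments are in \cite{BFH,BFM} and in the survey \cite{F}.

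For exponential families, much of the work on variance functions concerns $\RR^d$. Letac \cite{L} posed the problem of finding all quadratic ones, and Casalis solved its homogeneous and simple cases \cite{C1,C2}; for the cubic case see \cite{HL}. To our knowledge CSK families have been studied only on the line. Here we determine what becomes of the two results above in $\RR^d$.

Theorem \ref{T1} solves the analogue of Letac's problem, in every dimension $d\ge2$, for all the kernels $(1-\ip\theta x)^{-c}$ with $c>0$. Such kernels also give the $q$-exponential families of Tsallis statistics \cite{N}, and $c=1$ gives the weights of empirical likelihood \cite{O}. Apart from simplices, the only quadratic families come from the Poisson kernel and the Newton kernel of a ball, and they require $d\le2c+2$. No compactness or symmetry is assumed. The closest earlier result for $c\ne1$ is Demni's study \cite{D} of generating functions of ultraspherical type on the line; see Remark \ref{R.OP}.

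Section \ref{S4} treats the reproductive property. In the plane, its literal form characterizes the exponential kernel among all analytic kernels (Theorem \ref{T2}). The form suggested by the pseudo-variance function of \cite{BH} leads to free convolution powers of laws on $\RR^d$, and Theorem \ref{T3} shows that their critical dimension is four.

Throughout the paper $\nu$ is a non-degenerate probability measure on $\RR^d$, that is, one not carried by an affine hyperplane. We write $E$ for integration against $\nu$, and
$$x_u=\ip ux,\qquad \eps=1/c>0.$$
We call $\nu$ standardized if it has mean $0$ and covariance $I$.

\begin{definition}
Let $\Omega$ be the open convex cone of affine functions $\varphi$ such that, for some $\delta>0$, $\varphi(x)\ge\delta(1+|x|)$ on the support of $\nu$. Assume $\Omega\ne\emptyset$. The kernel family of order $c$ generated by $\nu$ is
$$\mathcal K_c(\nu)=\left\{P_\varphi(dx)=\frac{\varphi(x)^{-c}}{E\varphi^{-c}}\,\nu(dx):\ \varphi\in\Omega\right\}.$$
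It is \emph{quadratic} if every $P_\varphi$ has finite second moments and its covariance matrix is a polynomial of degree at most two in its mean.
\end{definition}

For $d=1$ the assumption $\Omega\neq\emptyset$ says that the support is bounded on at least one side. If $0$ is in the closed convex hull of the support, we may take $\varphi=1-x_\theta$. The definition is invariant under invertible affine maps.

\section{Parameterization by the mean}

If $P_\varphi$ has mean $m$, we normalize $\varphi$ by $\varphi(m)=1$ and write
\begin{equation}\label{phi}
\varphi=1-\ip{\la}{X},\qquad X=x-m .
\end{equation}
The mean determines $\la$. Indeed, if $\la_1,\la_2$ give the same $m$, then
$$E\Big[\ip{\la_1-\la_2}{X}\big((1-\ip{\la_1}X)^{-c}-(1-\ip{\la_2}X)^{-c}\big)\Big]=0 .$$
The integrand is positive unless $\ip{\la_1-\la_2}X=0$, so $\la_1=\la_2$. We may therefore write $\la=\la(m)$, denote expectation under $P_\varphi$ by $E_m$, and define the \emph{variance function} $V(m)=E_m[XX^T]$. For $d=c=1$ one has $\la(m)=m/\mathbb V(m)$, where $\mathbb V$ is the pseudo-variance function of \cite{BH}.

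\begin{proposition}\label{P.mom}
If $\mathcal K_c(\nu)$ is quadratic, then $\nu$ has all moments.
\end{proposition}
\begin{proof}
Fix $\varphi\in\Omega$, and for $s>0$ let $E^s$ be expectation under $P_{1+s\varphi}$. There is a polynomial $q$ of degree at most two with $E^s\varphi^2=q(E^sx)$. Hence $E^s\varphi^2\le C(E^s\varphi)^2$, and the Paley-Zygmund inequality gives
$$P_{1+s\varphi}\big(\varphi\ge \tfrac12E^s\varphi\big)\ge 1/(4C).$$
As $s\searrow0$, $P_{1+s\varphi}\to\nu$ in total variation. So $E^s\varphi$ and $E^s\varphi^2$ stay bounded, and $E\varphi^2<\infty$.

Suppose $E\varphi^{n+1}<\infty$, $n\ge1$. Then $f_0(s)=E(1+s\varphi)^{-c}$ and $f_1(s)=E[x(1+s\varphi)^{-c}]$ are of class $C^n$ on $[0,1]$, and so is
$$E[\varphi^2(1+s\varphi)^{-c}]=f_0\,q(f_1/f_0).$$
For $s>0$ its $n$-th derivative is a non-zero constant times $E[\varphi^{n+2}(1+s\varphi)^{-c-n}]$. Monotone convergence gives $E\varphi^{n+2}<\infty$.
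\end{proof}

For the rest of this section $\nu$ is standardized and has all moments. The set $\Theta=\{\theta:1-x_\theta\in\Omega\}$ is open and non-empty, and $s\Theta\subset\Theta$ for $0<s\le1$. For a polynomial $f$ and $\theta\in\Theta$ we have the asymptotic expansion
\begin{equation}\label{asym}
E[f(1-sx_\theta)^{-c}]\sim\sum_{j\ge0}\frac{(c)_j}{j!}E[fx_\theta^j]\,s^j,\qquad s\searrow0 .
\end{equation}
So a polynomial relation between such integrals that holds on $\Theta$ also holds between the corresponding formal power series in $\theta$. Since $m=c\theta+\dots$, we can regard $\theta$, $E_mf$ and
$$\la=\frac{\theta}{1-\ip\theta m}=\eps m+\dots$$
as formal power series in $m$. The identities below are understood in this sense. The series converge near $0$ when $\nu$ has compact support.

Let $\partial_u$ be the derivative with respect to $m$ in the direction $u$. Define matrices $H$ and $\Gamma_u$ by
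$$Hu=\partial_u\la-\ip\la u\la,\qquad \Gamma_u=\partial_uV+\ip\la uV .$$

\begin{proposition}\label{P.eq}
The matrix $H$ and the Jacobian matrix of $\la$ are symmetric. For all $u,w\in\RR^d$,
\begin{gather}
\Gamma_u\la+cVHu=u,\label{R1}\\
\Gamma_uHw=\Gamma_wHu,\label{R2}\\
\ip{(\partial_{Vu}V)w-(\partial_{Vw}V)u}{\la}=0.\label{R3}
\end{gather}
\end{proposition}
\begin{proof}
From \eqref{phi}, $\partial_u\varphi=\ip\la u\varphi-\ip{Hu}X$. So the logarithmic derivative of $\varphi^{-c}/E\varphi^{-c}$ is $c\ip{Hu}X/\varphi$ plus a term free of $x$. Differentiating $E_m\varphi=1$ shows that this term is $-\ip\la u$. Thus
$$\partial_uE_mf+\ip\la uE_mf=E_m[\partial_uf]+cE_m[f\ip{Hu}X/\varphi].$$
With $f=X$ we get $cE_m[XX^T/\varphi]H=I$, which proves the symmetry. With $f=XX^T$ we get
$$\Gamma_u=cE_m[XX^T\ip{Hu}X/\varphi].$$
This gives \eqref{R2}, and it gives \eqref{R1} because $\ip\la X=1-\varphi$. Finally, replace $u$ by $Vu$ in \eqref{R1} and take the inner product with $w$. Every term other than $\ip{(\partial_{Vu}V)w}\la$ is symmetric in $u,w$, which proves \eqref{R3}.
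\end{proof}

\begin{corollary}\label{C.uniq}
The variance function determines all moments of $\nu$. If $\Pi$ is a subspace with $V(m)\Pi\subset\Pi$ for $m\in\Pi$, then $\la$ maps $\Pi$ into $\Pi$, and $\la|_\Pi$ is determined by the matrices $V(m)|_\Pi$, $m\in\Pi$.
\end{corollary}
\begin{proof}
Taking $u=m$ in \eqref{R1} gives
$$cV\partial_m\la=m-(\partial_mV)\la-(1-c)\ip\la mV\la .$$
Since $V(0)=I$, this is a recursion for the homogeneous parts of $\la$, and the second statement follows. In particular $V$ determines $\theta=\la/(1+\ip\la m)$, and hence $m(\theta)$. The identity
$$E[x_\theta(1-x_\theta)^{-c}]=\ip\theta{m(\theta)}E(1-x_\theta)^{-c}$$
then determines the moments $Ex_\theta^j$ recursively.
\end{proof}

\section{Quadratic variance functions}

For real $n>d$ let $\gamma_{n,d}$ be the probability measure on the unit ball of $\RR^d$ with density proportional to $(1-|x|^2)^{(n-d)/2-1}$. Let $\gamma_{d,d}$ be the uniform law on the unit sphere. For integer $n$, $\gamma_{n,d}$ is a projection of $\gamma_{n,n}$.

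\begin{theorem}\label{T1}
Let $d\ge2$ and $c>0$. The family $\mathcal K_c(\nu)$ is quadratic if and only if one of the following holds:
\begin{enumerate}
\item $\nu$ is carried by $d+1$ points;
\item $\nu$ is an invertible affine image of $\gamma_{n,d}$, where $n\in\{2c,2c+2\}$ and $n\ge d$.
\end{enumerate}
For these $n$, the variance function of $\mathcal K_c(\gamma_{n,d})$ is
\begin{equation}\label{Vball}
V(m)=\frac1nI+\frac{c+1}{c(n+2)}\big(n\,mm^T-|m|^2I\big)-mm^T,
\end{equation}
and the domain of means is $\{|m|<2c/n\}$.
\end{theorem}

For $c=1$, case (2) consists of $\gamma_{2,2}$, $\gamma_{4,2}$, $\gamma_{4,3}$ and $\gamma_{4,4}$. Thus in dimension $d\ge5$ the multinomial family with one trial is the only quadratic CSK family.

To prove necessity we find a line of means that is invariant under $V$. Along it, Proposition \ref{P.eq} reduces to two polynomial identities. We solve these separately according to whether the third moments vanish.

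\subsection{The examples}
On $d+1$ affinely independent points every function agrees with an affine one. So in case (1), $E_m[xx^T]$ is affine in $m$ and $V$ is quadratic.

Let $\nu=\gamma_{n,d}$ and $|u|=1$. The density of $x_u$ is proportional to $(1-s^2)^{(n-3)/2}$, so
\begin{equation}\label{ballmom}
Ex_u^2=\frac1n,\qquad Ex_u^4=\frac{3}{n(n+2)}.
\end{equation}
Given $x_u=s$, the component of $x$ orthogonal to $u$ is $\sqrt{1-s^2}$ times a symmetric random vector whose law does not depend on $s$. Therefore $E[f\,|\,x_u]$ is a polynomial of degree at most $\deg f$, for every polynomial $f$. It follows that the $j$-th orthogonal polynomial of $x_u$ is orthogonal to all polynomials on $\RR^d$ of degree less than $j$.

Write $\theta=2y/(1+|y|^2)$ with $y=ru$, $0\le r<1$. Then $1-x_\theta$ is proportional to $1-2rx_u+r^2$. For $n=2c+2$ and $n=2c$ we use, respectively, the classical Gegenbauer expansions
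\begin{align*}
(1-2rs+r^2)^{-c}&=\sum_{j\ge0}C_j^{(c)}(s)r^j,\\
(1-r^2)(1-2rs+r^2)^{-c}&=\sum_{j\ge0}\frac{j+c-1}{c-1}C_j^{(c-1)}(s)r^j .
\end{align*}
At $c=1$ the second is read as its Chebyshev limit. In both cases, putting $s=x_u$ expands the density of $P_{1-x_\theta}$ in the orthogonal polynomials of $x_u$, and the $j$-th term is a homogeneous polynomial of degree $j$ in $y$. Hence $m=2cy/n$, and $E_mf$ is a polynomial in $m$ of degree at most $\deg f$. So the family is quadratic. Formula \eqref{Vball} follows from \eqref{ballmom} and \eqref{Vform} below.

\subsection{Orthogonal polynomials of degree two}
From now on $\mathcal K_c(\nu)$ is quadratic and $d\geq2$. By Proposition \ref{P.mom} we may assume that $\nu$ is standardized. Define
\begin{gather*}
u\circ w=E[x_ux_w\,x],\qquad Y_{uw}=x_ux_w-\ip uw-x_{u\circ w},\\
[uw,u'w']=\frac{1+\eps}2E[Y_{uw}Y_{u'w'}].
\end{gather*}
The span $\mathcal Y\subset L^2(\nu)$ of the $Y_{uw}$ is orthogonal to the affine functions, and
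\begin{equation}\label{Gram}
E[Y_{uw}Y_{u'w'}]=E[x_ux_wx_{u'}x_{w'}]-\ip uw\ip{u'}{w'}-\ip{u\circ w}{u'\circ w'} .
\end{equation}
For $z\in\RR^d$ let $T_z$ be multiplication by $(1+2\eps)x_z$ followed by orthogonal projection onto $\mathcal Y$. This is a self-adjoint operator on $\mathcal Y$.

\begin{proposition}
We have
\begin{gather}
\ip{V(m)u}w=\ip uw+\ip{u\circ w}m+[mm,uw]-\ip mu\ip mw,\label{Vform}\\
T_zY_{uw}=(1+\eps)(Y_{u,z\circ w}+Y_{w,z\circ u})-\eps Y_{z,u\circ w}.\label{Tform}
\end{gather}
\end{proposition}
\begin{proof}
Rescale $\theta$ so that the kernel is
$$(1-\eps x_\theta)^{-c}=1+x_\theta+k_2x_\theta^2+k_3x_\theta^3+\dots,$$
where $k_2=(1+\eps)/2$ and $k_3=(1+\eps)(1+2\eps)/6$. Then $m=\theta+k_2\,\theta\circ\theta+\dots$. For $Y\in\mathcal Y$, up to terms of degree four,
\begin{align*}
E_mY&=k_2E[Yx_\theta^2]+k_3E[Yx_\theta^3]\\
&=k_2E[Yx_m^2]+E\big[Y(k_3x_m^3-2k_2^2x_mx_{m\circ m})\big].
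\end{align*}
By assumption $E_mY$ is a polynomial of degree at most two. The quadratic term gives \eqref{Vform}. The vanishing of the cubic term gives
$$(1+2\eps)E[Yx_m^3]=3(1+\eps)E[YY_{m,m\circ m}].$$
Polarize this and use $E[Yx_zY_{uw}]=E[Yx_zx_ux_w]-E[YY_{z,u\circ w}]$ to get \eqref{Tform}.
\end{proof}

\subsection{Invariant lines}
Call an orthonormal pair $e,u$ \emph{adapted} if there are numbers $a,\mu,\alpha,\rho$ such that, for all $w$,
$$e\circ e=ae,\quad e\circ u=\mu u,\quad [ee,ew]=\alpha\ip ew,\quad [ee,uw]=\rho\ip uw .$$
By \eqref{Gram} we then also have $[eu,ew]=\beta\ip uw$ for some $\beta$. Note that $\alpha,\beta\ge0$. Put $b=\alpha-1$ and $\sigma=2\beta-1$, and define polynomials in $s$ by
\begin{gather*}
v=1+as+bs^2,\qquad p=1+\mu s+\rho s^2,\qquad r=\mu+\sigma s,\\
N=v+rv'-r^2,\qquad A=rp-p'v,\qquad W=p'v-pv' .
\end{gather*}
By \eqref{Vform}, at $m=se$ we have
\begin{equation}\label{line}
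\begin{gathered}
Ve=ve,\qquad Vu=pu,\qquad (\partial_uV)e=ru,\\
\nabla\ip{Ve}e=v'e,\qquad \partial_u^2\ip{Ve}e=2\rho .
\end{gathered}
\end{equation}

\begin{proposition}\label{P.line}
For every adapted pair,
\begin{gather}
(1+\eps)N=2\beta v-2\rho p,\label{I}\\
\rho\,(vN-p^2+p'W)+\alpha rA=0.\label{II}
\end{gather}
\end{proposition}
\begin{proof}
By Corollary \ref{C.uniq}, $\la(se)=\ell(s)e$, with $\ell=\eps s+\dots$. On this line $He=Ke$, where $K=\ell'-\ell^2$. By \eqref{R1}, $Hu=Ju$ for a series $J$ with $J(0)=\eps$. Equations \eqref{R1} and \eqref{R2} become
\begin{equation}\label{abc}
cvK=1-v'\ell-v\ell^2,\qquad cpJ=1-r\ell,\qquad rK=(p'+p\ell)J .
\end{equation}
Multiplying the third by $cv$ and using the other two, we get $cvp'J=r-(v+rv')\ell$. Subtracting this from $r$ times the second gives
\begin{equation}\label{AJ}
AJ=\eps N\ell .
\end{equation}
Now let $D=(\partial_{Vu}V)e-(\partial_{Ve}V)u$. By \eqref{line}, on the line we have $D=Au$ and
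$$\partial_u\ip De=2\rho p+rv'-\sigma v-r^2=N-2\beta v+2\rho p .$$
By \eqref{R3}, $\ip D\la=0$. Differentiating in the direction $u$ gives
$$\ell\,(N-2\beta v+2\rho p)+AJ=0 .$$
Together with \eqref{AJ} this proves \eqref{I}.

Put $P=vK/J$. By \eqref{abc},
$$(1-r\ell)P=p(1-v'\ell-v\ell^2),\qquad rP=v(p'+p\ell).$$
Hence $P=p+W\ell$, and
\begin{equation}\label{lin}
v(p'+p\ell)-r(p+W\ell)=0 .
\end{equation}
Let $Z=pv-rW=pN+rA$. From \eqref{lin}, \eqref{abc} and \eqref{AJ},
\begin{equation}\label{Z}
Z\ell=A,\qquad cZJ=N,\qquad ZP=pZ+WA=v(p^2-p'W).
\end{equation}
Differentiate \eqref{lin}, using $W'=2\rho v-2bp$ and $Z\ell'=ZK+A\ell$. The result is
$$2\rho v(1-r\ell)+2\alpha rp\ell+(v'-r)(p'+p\ell)-\sigma P+ZK=0 .$$
The last three terms add up to $(r(v'-r)-\sigma v+\eps N)K/J$, which equals $-2\rho pP/v$ by \eqref{I}. Dividing by $2p$ we get
$$\rho\,(cvJ-P/v)+\alpha r\ell=0 .$$
Multiplying by $Z$ and using \eqref{Z} proves \eqref{II}.
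\end{proof}

We record the three coefficients of \eqref{I}, and the coefficient of $s^4$ in \eqref{II}:
\begin{gather}
(1+\eps)(1+a\mu-\mu^2)=2(\beta-\rho),\label{c0}\\
\eps\beta a+\mu\big(\rho+(1+\eps)(\alpha-2\beta)\big)=0,\label{c1}\\
(1+\eps)(b+2b\sigma-\sigma^2)=2\beta b-2\rho^2,\label{c2}\\
\rho\big((\alpha-2\beta)^2-\rho^2\big)=0.\label{c4}
\end{gather}
Note that $\alpha-2\beta=b-\sigma$.

\subsection{Vanishing third moments}

\begin{proposition}\label{P.sym}
If all third moments of $\nu$ vanish, then case (2) of Theorem \ref{T1} holds.
\end{proposition}
\begin{proof}
Let $e$ be a critical point of $F(\theta)=Ex_\theta^4$ on the unit sphere. Let $u$ be any unit eigenvector of the symmetric form $[ee,\cdot\,\cdot]$ on $e^\perp$. The pair $e,u$ is adapted, with $a=\mu=0$. Equations \eqref{c0} and \eqref{c2} read
\begin{equation}\label{s1}
\sigma=2\rho+\eps,\qquad (1+\eps)\sigma(2b-\sigma)=2\rho(b-\rho),
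\end{equation}
and the coefficient of $s^2$ in \eqref{II} gives
\begin{equation}\label{s2}
\rho\big(2b+2b\sigma-\sigma^2-2\rho+4\rho(\rho-b)\big)+\eps\alpha\sigma=0 .
\end{equation}
By \eqref{c4} there are three possibilities.

If $\rho=0$, then $\sigma=\eps$ and $b=\eps/2$, contradicting \eqref{s2}.

If $b-\sigma=-\rho$, then \eqref{s1} gives $b=\rho+\eps$, $\rho=-(1+\eps)/2$ and $\sigma=-1$. The left side of \eqref{s2} is then $2\eps(2+\eps)\rho\ne0$.

So $b-\sigma=\rho$, which means that $F(e)=3E[x_e^2x_u^2]$. Now \eqref{s1} gives $\rho=-\eps/2$ or $\rho=-\eps(1+\eps)/(2+4\eps)$. Equivalently,
$$E[x_e^2x_u^2]=1+\frac{2\rho}{1+\eps}=\frac n{n+2},\qquad n\in\{2c,2c+2\}.$$

We show that $F$ is constant on the sphere. Since $u$ was an arbitrary eigenvector, for $w\perp e$ we have
$$F(se+w)-F(e)|se+w|^4=4sE[x_ex_w^3]+F(w)-F(e)|w|^4 .$$
If $e$ is a point of maximum $e_+$ or of minimum $e_-$, this expression does not change sign, so it does not depend on $s$. Suppose $F(e_+)>F(e_-)$. On the plane spanned by $e_+$ and $e_-$, the form $|\theta|^4$ is then a linear combination of the fourth powers of two independent real linear forms. Such a combination has either a non-trivial real zero or four distinct complex linear factors, and $|\theta|^4$ has neither.

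Thus $F(\theta)=3n|\theta|^4/(n+2)$. It follows that $E|x|^4=nd(d+2)/(n+2)$, and the inequality $E|x|^4\ge d^2$ gives $n\ge d$. By \eqref{ballmom}, $\nu$ has the same moments up to order four as the dilation of $\gamma_{n,d}$ by $\sqrt n$. Both generate quadratic families, so by \eqref{Vform} and Corollary \ref{C.uniq} all their moments agree. A compactly supported measure is determined by its moments, so the two laws are equal.
\end{proof}

\subsection{Non-vanishing third moments}
The next result completes the proof of Theorem \ref{T1}.

\begin{proposition}
If some third moment of $\nu$ is non-zero, then $\nu$ is carried by $d+1$ points.
\end{proposition}
\begin{proof}
Let $e$ maximize $Ex_\theta^3$ on the unit sphere, with maximum $a>0$. Then $e\circ e=ae$, and every eigenvalue $\mu$ of the symmetric map $w\mapsto e\circ w$ on $e^\perp$ satisfies $\mu\le a/2$. For eigenvectors $u,w\in e^\perp$ with eigenvalues $\mu,\mu'$, formula \eqref{Tform} gives
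\begin{equation}\label{Te}
\begin{gathered}
T_eY_{ee}=(2+\eps)aY_{ee},\qquad T_eY_{eu}=((1+\eps)a+\mu)Y_{eu},\\
T_eY_{uw}=(1+\eps)(\mu+\mu')Y_{uw}-\eps Y_{e,u\circ w}.
\end{gathered}
\end{equation}
Since $T_e$ is self-adjoint and $\mu\ne a$, we get $[ee,eu]=0$. With $\alpha=[ee,ee]$ we then get
$$\big((2+\eps)a-(1+\eps)(\mu+\mu')\big)[ee,uw]=-\eps\mu\alpha\ip uw .$$
The first factor is at least $a$. So the pair $e,u$ is adapted for every unit eigenvector $u\in e^\perp$, and
\begin{equation}\label{E1}
\big((2+\eps)a-2(1+\eps)\mu\big)\rho=-\eps\mu\alpha .
\end{equation}

\emph{Step 1: the case $\alpha=0$.} Here $Y_{ee}=0$, $\rho=0$ and $b=-1$. By \eqref{c2}, either $\beta=0$ or $2\beta=1/(1+\eps)$. In the second case \eqref{c1} gives $0<\mu<a$, so the left side of \eqref{c0} exceeds $1$ while the right side does not. Therefore $\beta=0$. By \eqref{c0}, $\mu$ is the negative root of $\mu^2-a\mu-1$, for every eigenvector $u$. Almost surely,
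$$Y_{ee}=(x_e-\mu)(x_e-a+\mu)=0,\qquad Y_{eu}=(x_e-\mu)x_u=0\quad(u\perp e).$$
So $\nu$ is carried by the hyperplane $x_e=\mu$ and one further point. The indicator of that point is almost surely equal to an affine function, so every $Y\in\mathcal Y$ vanishes there. Hence $T_e$ is multiplication by $(1+2\eps)\mu$. But \eqref{Te} gives $T_eY_{uw}=(2+2\eps)\mu Y_{uw}$ for $u,w\perp e$. Thus $\mathcal Y=\{0\}$. Every polynomial then agrees on the support with an affine function, so the support has $d+1$ points.

It remains to rule out $\alpha>0$.

\emph{Step 2: if $\alpha>0$, every eigenvalue $\mu$ equals $a/2$.} If $\mu=0$, then $\rho=\beta=0$ by \eqref{E1} and \eqref{c1}, contradicting \eqref{c0}. So $\mu\rho<0$ by \eqref{E1}, and $\alpha-2\beta=\pm\rho$ by \eqref{c4}. With the minus sign, \eqref{c1} gives $\beta a=\mu\rho<0$, which is impossible. Hence
$$\alpha=2\beta+\rho,\qquad \eps\beta a=-(2+\eps)\mu\rho .$$
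Substituting in \eqref{E1} gives $(a-2\mu)(a+\mu)=0$. Since $\sigma=b-\rho$, equation \eqref{c2} and the coefficient of $s^3$ in \eqref{II} become
\begin{gather}
\eps b\alpha+b\rho+(1-\eps)\rho^2=0,\label{p2}\\
a\rho(\rho+\alpha+1)=\mu\big(2\rho+\alpha(b+\rho)\big).\label{p3}
\end{gather}
Suppose $\mu=-a$. By \eqref{E1}, $\rho=\eps\tau$ and $\alpha=(4+3\eps)\tau$ for some $\tau>0$. Equations \eqref{p2} and \eqref{p3} then give, respectively,
$$4(1+\eps)\tau=\frac{5+3\eps}{5+2\eps}>1,\qquad 4(1+\eps)\tau=\frac1{1+\eps}<1 .$$
So $\mu=a/2$. Now \eqref{E1} gives $\rho=-\eps\alpha/2$, and \eqref{p2} gives $(1+\eps)(2-\eps)\alpha=2$. In particular $\eps<2$. Put $\eta=1/((1+\eps)(2-\eps))$. Using also \eqref{c0}, we get
\begin{equation}\label{par}
\begin{gathered}
\rho=-\eps\eta,\qquad 2\beta=(2+\eps)\eta,\qquad \sigma=\eps^2\eta,\\
b=\eps(\eps-1)\eta,\qquad (1+\eps)\mu^2=\eps^3\eta .
\end{gathered}
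\end{equation}

\emph{Step 3: an invariant plane.} Fix a unit vector $u\perp e$. Since $\mu=a/2$, the third moment in the direction $e\cos t+u\sin t$ is $a+t^3Ex_u^3+O(t^4)$. Maximality forces $Ex_u^3=0$, and this holds for every such $u$. Hence $w\circ w'=\mu\ip w{w'}e$ on $e^\perp$. Self-adjointness of $T_e$ and \eqref{Te} now give $[ew,w'w'']=0$ for $w,w',w''\perp e$. Also, for $w\perp e$,
\begin{align*}
T_uY_{eu}&=\mu\big((1+\eps)Y_{ee}+Y_{uu}\big),\\
T_uY_{uw}&=\mu\big(\ip uwY_{eu}+(1+\eps)Y_{ew}\big).
\end{align*}
Self-adjointness of $T_u$ gives $[uu,uw]=(1+g)\ip uw$, where
$$g=(2+\eps)\beta-(1+\eps)\rho-1=\eps\big(2+\tfrac52\eps\big)\eta .$$
By \eqref{Vform}, for $m=se+yu$ the plane spanned by $e,u$ is invariant under $V(m)$, and on this plane
$$V(m)=\begin{pmatrix}v+\rho y^2&ry\\ ry&p+gy^2\end{pmatrix}.$$

\emph{Step 4: the contradiction.} By Corollary \ref{C.uniq}, $\la$ preserves the plane and commutes with its reflection $y\mapsto-y$. Since the Jacobian of $\la$ is symmetric,
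$$\la=\big(\ell+\tfrac12J'y^2+O(y^4)\big)e+J\big(y+Qy^3+O(y^5)\big)u$$
for some series $Q(s)$. From \eqref{I} and \eqref{par},
$$N=\frac{(2+3\eps)\eta}{1+\eps}+4\mu\eta s+O(s^2),\qquad A=\eps sN+O(s^3).$$
So \eqref{AJ} gives $\ell=sJ+O(s^3)$, and \eqref{abc} gives $J=\eps/(p+\eps sr)+O(s^3)$. Therefore
$$L:=J'/J=-(1+\eps)\mu+\eps(1+\eps)(\eps^2-2\eps+2)\eta\,s+O(s^2).$$
The coefficient of $y^2$ in the $u$-component of \eqref{R1}, divided by $cJ$, is
$$3pQ+(1+2\eps)g+(1+\eps/2)rL+(\eps-1)(pJ+r\ell)=0 .$$
At $s=0$ this gives $Q(0)=\frac12\eps^2(1+\eps)(\eps-5)\eta$.

On the plane, the vector $D$ from the proof of Proposition \ref{P.line} is
$$D=\big(-\eps Ny+\rho(2g-\sigma)y^3\big)e+\big(A+(r(\sigma-g)-\rho p')y^2\big)u .$$
The coefficient of $y^3$ in $\ip D\la/J$ is therefore
$$\rho(2g-\sigma)s+r(\sigma-g)-\rho p'-\tfrac\eps2NL+\eps sNQ+O(s^2).$$
In this expression the coefficient of $s$ equals $\eps^2\eta^2$ times
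\begin{multline*}
-4(1+\eps)-\eps\big(2+\tfrac32\eps\big)-2+2\eps^2-\tfrac12(2+3\eps)^2\\
=-4(1+\eps)(2+\eps)\ne0 .
\end{multline*}
This contradicts \eqref{R3}.
\end{proof}

\begin{remark}\label{R.OP}
Theorem \ref{T1} also settles the multivariate version of the problem in \cite{D} for compactly supported laws. Let $h$ be analytic near $0\in\RR^d$, with $h(0)=0$ and $h'(0)$ invertible. Suppose that in
$$(1-x_{h(y)})^{-c}\big/E(1-x_{h(y)})^{-c}$$
the term of degree $j$ in $y$ is, for each $j$, orthogonal to all polynomials in $x$ of degree less than $j$. Then the mean is an invertible affine function of $y$ and the second moments are quadratic in $y$. By analytic continuation in $\varphi$ the family is quadratic, so for $d\ge2$ the law $\nu$ is on our list.
\end{remark}

\begin{remark}
We do not treat $d=1$ with $c\ne1$, nor infinite generating measures. The latter matter only for $c>2$, since finite variance requires $\int(1+|x|)^{2-c}\nu(dx)<\infty$. For $c=1$, Theorem \ref{T1} and the free Meixner classification \cite{BI,B} together cover all dimensions.
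\end{remark}

\section{Reproductive property and free convolution}\label{S4}

\subsection{Dividing the variance function}
On the line, both exponential and CSK variance functions can be divided by any positive integer. We first show that in the plane only the exponential kernel allows this.

Let $k(s)=1+s+k_2s^2+\dots$ be real analytic near $0$, and let $\nu$ be centered with compact support. For small $\theta$ the laws $k(x_\theta)\nu(dx)/Ek(x_\theta)$ can be parameterized by the mean. Denote their variance function by $V^k_\nu$.

\begin{theorem}\label{T2}
Suppose that for every such $\nu$ on $\RR^2$ there is another such law whose variance function for the kernel $k$ is $V^k_\nu/2$ near $0$. Then $k(s)=e^s$.
\end{theorem}
\begin{proof}
Write $\zeta=x_1+ix_2$, and let $\nu$ be uniform on the cube roots of unity. A law on these three points is determined by its mean, so $V^k_\nu$ does not depend on $k$. Let $\pi=\nu*\nu$, which is standardized. After a dilation by $2$, the assumption gives a centered law $\pi'$ with $V^k_{\pi'}=V^{\exp}_\pi$.

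The terms of degree $0$ and $1$ show that $\pi$ and $\pi'$ have the same moments up to order three. So $Y_1=\zeta^2-\bar\zeta$ and $Y_2=|\zeta|^2-2$ are orthogonal to the affine functions for both laws. For $j\ge2$, the term of degree $j$ in $E_mY_l$ is $k_jE[Y_lx_m^j]$ plus a universal expression in $k_2,\dots,k_{j-1}$ and the moments of order at most $j+1$.

Let $n\ge2$, and suppose that $k_j=1/j!$ for $j<n$. By induction the moments of $\pi$ and $\pi'$ agree up to order $n+1$, and
$$k_n\int Y_lq\,d\pi'=\frac1{n!}\int Y_lq\,d\pi$$
for every homogeneous polynomial $q$ of degree $n$. The polynomial $U=\bar\zeta Y_1-\zeta Y_2=2\zeta-\bar\zeta^2$ has degree only two. Hence
$$\Big(k_n-\frac1{n!}\Big)\int U\,\zeta^{n-1-j}\bar\zeta^{\,j}\,d\pi=0,\qquad 0\le j\le n-1 .$$
The law $\pi$ is carried by the points $2\omega$ and $-\omega$ with $\omega^3=1$. We have $U=0$ at the former and $U=3\zeta$ at the latter. Choose $j$ so that $3$ divides $n-2j$. The integral is then $2(-1)^n$, so $k_n=1/n!$.
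\end{proof}

\subsection{Free convolution powers}
From now on $c=1$ and $\nu$ has compact support. Let $\nu_u$ be the law of $x_u$. Recall that the Cauchy transform $G$ and the $R$-transform of a compactly supported law on $\RR$ are related near infinity by
$$\frac1{G(s)}+\mathcal R(G(s))=s,\qquad \mathcal R(g)=\sum_{j\ge1}\kappa_jg^{j-1},$$
where the $\kappa_j$ are the free cumulants. For $t\ge1$ there is a compactly supported law with cumulants $t\kappa_j$, the free convolution power \cite{BV,NS}.

\begin{definition}
For $t\ge1$ we say that $\nu^{\boxplus t}$ \emph{exists} if there is a probability measure on $\RR^d$ under which $x_u$ has the law $\nu_u^{\boxplus t}$ for every $u\in\RR^d$.
\end{definition}

By the Cram\'er-Wold theorem this measure is unique. Its existence passes to affine images of $\nu$, including projections.

This is the reproductive property of \cite{BH} written in terms of $\la$. Indeed, $E_m\varphi=1$ gives $E(1-\ip\la X)^{-1}=1$. So for $m$ near the mean of $\nu$,
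$$\la(m)=gu\quad\text{implies}\quad\mathcal R_{\nu_u}(g)=\ip um .$$
Thus replacing $\la$ by $t\la$, which on the line replaces $\mathbb V$ by $\mathbb V/t$, amounts to replacing $\nu$ by the dilation of $\nu^{\boxplus t}$ by $1/t$.

\begin{theorem}\label{T3}
Let $\nu$ be standardized, with compact support in $\RR^d$.
\begin{enumerate}
\item If $d\le3$, then $\nu^{\boxplus t}$ exists for all large $t$.
\item If $d=4$, put
$$\chi(\nu)=\int_{|u|=1}\big(Ex_u^4-2-2(Ex_u^3)^2\big)\,du .$$
If $\chi(\nu)>0$, then $\nu^{\boxplus t}$ exists for all large $t$. If $\chi(\nu)<0$, it fails to exist for all large $t$.
\item If $d\ge5$, then $\nu^{\boxplus t}$ does not exist for
$$t>1+\frac{3\operatorname{Var}|x|^2}{d(d-4)}.$$
\end{enumerate}
\end{theorem}

The proof builds a distribution with the prescribed projections, as is done in the Weyl functional calculus \cite{A}. Its first step is a version with parameters of the superconvergence argument of Bercovici and Voiculescu \cite{BV}.

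\begin{proof}
Put $\delta=t^{-1/2}$, and let $\pi_u$ be the dilation of $\nu_u^{\boxplus t}$ by $\delta$. Its free cumulants are $\delta^{j-2}\kappa_j(u)$, where $\kappa_j(u)$ are those of $\nu_u$. In particular $\kappa_3(u)=Ex_u^3$ and $\kappa_4(u)=Ex_u^4-2|u|^4$. By the moment-cumulant formula, $\kappa_j(u)$ and the moments $M_j(u)$ of $\pi_u$ are homogeneous polynomials of degree $j$, bounded by $(C|u|)^j$ on $\CC^d$.

(3) Suppose that a law $\pi$ has the projections $\pi_u$. Averaging the identity $M_4(u)=t^{-1}Ex_u^4+2(1-t^{-1})$ over the unit sphere gives
$$d^2\le\int|x|^4d\pi=\frac1tE|x|^4+\Big(1-\frac1t\Big)\frac{2d(d+2)}3 .$$
This says that $(t-1)d(d-4)\le3\operatorname{Var}|x|^2$.

(1) follows from (2). Adjoin to $x$ further independent coordinates, bounded and symmetric with variance one, to obtain a law on $\RR^4$. If their fourth moments are large enough, then $\chi>0$. Now project back to $\RR^d$.

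(2) Below $|u|=1$ and $\delta$ is small.

\emph{Step 1: the projections.} For large $|s|$ the Cauchy transform $G_u(s)$ of $\pi_u$ is a zero of
$$\Phi(g)=\Phi_0(g)+\sum_{j\ge3}\delta^{j-2}\kappa_j(u)g^j,\qquad \Phi_0(g)=1-sg+g^2 .$$
By Rouch\'e's theorem, for $|s|\ge3$ there is exactly one zero in $|g|<1/2$. So $\pi_u$ is carried by $[-3,3]$, and this zero is $G_u(s)$. For $|s|<4$ there are exactly two zeros $g_1,g_2$ in $|g|<5$. The functions
$$\Sigma_u(s)=g_1+g_2,\qquad \Delta_u(s)=-(g_1-g_2)^2$$
are analytic in $(s,u,\delta)$ and real for real arguments. At $\delta=0$ they equal $s$ and $4-s^2$. The identity $(2G_u-\Sigma_u)^2=-\Delta_u$ holds for $3<|s|<4$, and by continuation for all non-real $s$ with $|s|<4$. By Stieltjes inversion, $\pi_u$ has the density
\begin{equation}\label{dens}
\frac1{2\pi}\sqrt{\Delta_u(s)}\quad\text{on}\quad[-h(-u),h(u)],
\end{equation}
where $h(u)$ is the simple zero of $\Delta_u$ near $2$. As $\delta\to0$, $h\to2$ with all its derivatives. So $h$ is the support function of a convex body $\mathcal C$ with smooth boundary of positive curvature.

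By the argument principle,
$$\Sigma_u(s)=s-\frac1{2\pi i}\oint_{|g|=5}\log(\Phi/\Phi_0)\,dg .$$
Expanding the logarithm and taking residues at infinity, we get
\begin{multline}\label{Sigma}
\Sigma_u(s)=s-\delta\kappa_3(u)(s^2-1)\\
+\delta^2\big(\kappa_3(u)^2(2s^3-3s)-\kappa_4(u)(s^3-2s)\big)+O(\delta^3),
\end{multline}
uniformly in $u$ and in complex $s$ with $|s|<4$.

\emph{Step 2: a distribution with these projections.} The function $\Psi(\xi)=\sum_ji^jM_j(\xi)/j!$ is entire of exponential type. It is bounded on $\RR^4$, since $\Psi(ru)=\int e^{irs}\pi_u(ds)$. By the Paley-Wiener-Schwartz theorem it is the Fourier transform of a real distribution $f$ with compact support, and the projections of $f$ are the $\pi_u$. So $\nu^{\boxplus t}$ exists if and only if $f\ge0$.

We use the support theorem \cite[Chapter I, Corollary 2.8]{He}: a compactly supported continuous function whose integrals vanish over all hyperplanes that miss a compact convex set is zero off that set. Applied to mollifications of $f$, it shows that $f$ is supported in $\mathcal C$.

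\emph{Step 3: the interior.} As $\tau\searrow0$, $f$ is the limit of
$$\frac1{(2\pi)^4}\int e^{-i\ip\xi x-\tau|\xi|}\Psi(\xi)\,d\xi=-\frac1{(2\pi)^4}\int_{|u|=1}G_u'''(x_u-i\tau)\,du .$$
If $x$ lies in a compact subset of the interior of $\mathcal C$, then $\Delta_u(x_u)$ is bounded below by a positive constant. So $G_u=(\Sigma_u+i\sqrt{\Delta_u})/2$ continues analytically from the lower half-plane across $x_u$, uniformly in $u$ and $x$. Taking real parts and using \eqref{Sigma}, we find that in the interior of $\mathcal C$
\begin{equation}\label{bulk}
f(x)=-\frac1{2(2\pi)^4}\int_{|u|=1}\Sigma_u'''(x_u)\,du=\frac{3\chi(\nu)}{(2\pi)^4}\,\delta^2+O(\delta^3).
\end{equation}
The error is uniform over the whole interior. This settles the case $\chi(\nu)<0$.

\emph{Step 4: the boundary.} The density \eqref{dens} vanishes like a square root at both ends of its support. Hence, uniformly in $u$ as $r\to\infty$,
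\begin{multline*}
\Psi(ru)=r^{-3/2}\Big(a(u)e^{i(rh(u)-3\pi/4)}+a(-u)e^{-i(rh(-u)-3\pi/4)}\Big)\\+O(r^{-5/2}),
\end{multline*}
where $a$ is smooth and positive. By stationary phase \cite[Theorem 7.7.14]{Ho}, the Fourier transform of a measure with smooth density $w$ on $\partial\mathcal C$ has an expansion of exactly this form. There $a(u)=(2\pi)^{3/2}w/\sqrt{\mathcal G}$, evaluated at the point with outer normal $u$, and $\mathcal G$ is the Gauss curvature.

Choose $w>0$ so that the leading terms agree. The difference of the two Fourier transforms is $O((1+|\xi|)^{-5/2})$, so it belongs to $L^2(\RR^4)$. Thus $f$ is the sum of a positive measure on $\partial\mathcal C$ and an $L^2$ function. That function vanishes outside $\mathcal C$ by Step 2 and is given by \eqref{bulk} inside. So if $\chi(\nu)>0$, then $f\ge0$ for all small $\delta$.
\end{proof}

\begin{remark}
Both signs of $\chi$ occur. Positive values appeared in the proof of (1), and the uniform law on the vertices of a regular simplex in $\RR^4$ has $\chi<0$. Theorem \ref{T3} does not decide the case $\chi=0$. This case contains the uniform law on the sphere of radius $2$. Its projections are semicircle laws, so all its free convolution powers exist and are dilations of it. By Theorem \ref{T1} it is also, up to affine maps, the only law in dimension $d\ge4$ that generates a quadratic CSK family and is not carried by $d+1$ points.
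\end{remark}

\end{document}
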